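\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Kummer quotients of Calabi-Yau threefolds]{Kummer quotients of Calabi-Yau threefolds fibred by $M$-polarized K3 surfaces}
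\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider any Calabi-Yau threefold fibred by K3 surfaces polarized by $H\oplus E_8\oplus E_8$. We show that its quotient by the fibrewise Nikulin involution has a projective model with trivial canonical sheaf and at most four singular points, each of type $A_1$ or $A_3$, and we determine exactly when these points occur. The model is always smooth if the polarization extends to a lattice of rank at least $19$, whereas in rank $18$ there need not be any smooth Calabi-Yau model. We also compute the Hodge numbers, and decide which of the Kummer fibred threefolds of Doran, Harder, Novoseltsev and Thompson are smooth.
\end{abstract}

\maketitle

\section{Introduction}

A K3 surface polarized by the lattice
\[M:=H\oplus E_8\oplus E_8\]
carries a distinguished Nikulin involution, whose resolved quotient is the Kummer surface of a product of two elliptic curves. This correspondence originates in work of Shioda and Inose \cite{SI} and Morrison \cite{Mo}, and was made explicit by Inose \cite{In}, Clingher and Doran \cite{CD} and Shioda \cite{Sh}.

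Prompted by an example in \cite{CDLNT}, Doran, Harder, Novoseltsev and Thompson \cite{DHNT} applied it to the smooth fibres of a threefold $\calX$ fibred by $M$-polarized K3 surfaces. They asked whether the resulting family of Kummer surfaces can be completed to a Calabi-Yau threefold $\calY$ whenever $\calX$ is Calabi-Yau, and how the properties of the two threefolds compare. They treated the case of mirror quartic fibres, polarized by $M_2$, where $M_n:=M\oplus\langle-2n\rangle$. There the threefolds $\calY_g$ depend on a rational function $g$. They are shown to be smooth if $g$ is unramified over $\frac1{256}$, and the Hodge numbers of the smooth ones are found when $g$ has two poles.

The threefolds $\calX$ have since been described for the lattices $M_n$, in \cite{highrank} for $n\geq2$ and by Kooistra and Thompson \cite{KT} for $n=1$. On the Kummer side, Schoen \cite{Sch}, Kapustka and Kapustka \cite{KK} and recently Burek and Cynk \cite{BC} study quotients of fibre products of rational elliptic surfaces. In general, however, $\calY$ acquires such a description only after base change.

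Here we answer the question of \cite{DHNT} for every Calabi-Yau threefold $\calX$ fibred by $M$-polarized K3 surfaces, with no condition on the singular fibres. The quotient always has a $\Q$-factorial terminal model $\calY$ with trivial canonical sheaf. This model has one singular point, of type $A_1$ or $A_3$, in each fibre belonging to a short explicit list, and no others (Theorem \ref{thm:local}). It is smooth whenever the polarization extends to rank at least $19$, so in particular for all $M_n$. In rank $18$ it has at most four singular points (Theorem \ref{thm:CY}). Every number up to four occurs, and a singular $\calY$ is not birational to any smooth Calabi-Yau threefold, so in general the answer to the question is negative (Example \ref{ex:nodes}). We compute the Hodge numbers in all cases (Theorem \ref{thm:hodge}). We also replace the sufficient condition of \cite{DHNT} for the smoothness of $\calY_g$ by a necessary and sufficient one (Theorem \ref{thm:M2}).

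The difficulty is that the Nikulin involution is only a birational automorphism of $\calX$, and may fail to be regular on every smooth minimal model. We study it using the two elliptic fibrations on the K3 fibres. The corresponding Weierstrass threefolds, and the blow-ups of their bases, were used by Aspinwall and Morrison \cite{AM} to describe point-like instantons. Our main observation is that one of them confines the failure of regularity to the middle of a chain of rational curves, where it can be computed.
\medskip

The paper is arranged in the following way. Section \ref{sec:background} collects facts about $M$-polarized K3 surfaces, minimal models and Weierstrass threefolds. In Section \ref{sec:models} we construct $\calY$, along with a model of $\calX$ on which the involution is regular. Section \ref{sec:fibres} determines the singularities of $\calY$, over a base curve of any genus. In Section \ref{sec:CY} we specialize to Calabi-Yau threefolds, revisit the mirror quartic case, and compute Hodge numbers.

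\section{Background material}\label{sec:background}

Let $B$ be a smooth projective complex curve and let $X$ be a K3 surface over $\C(B)$, thought of as the generic fibre of a threefold over $B$. The lattice $N:=\Pic(X)$ is the monodromy invariant part of the N\'eron-Severi lattice of a very general fibre. We assume that $X$ is \emph{$M$-polarized}: we are given an embedding $M\subset N$ whose image contains a nef and big class. Isotrivial families are allowed.

A \emph{Calabi-Yau threefold} is a smooth projective threefold with trivial canonical bundle and $H^1(\calO)=0$. A threefold singularity of type $A_n$ is one given by $x_1x_2=v^2-w^{n+1}$. We say that a threefold is \emph{smooth over} a point if its total space is smooth along the fibre over that point.

\subsection{A normal form}\label{sec:normal}

The lattice $M$ is spanned by the zero section and the components of two fibres of type $II^*$ of an elliptic fibration on $X$, the \emph{standard fibration} \cite{CD}. These curves are defined over $\C(B)$. Placing the two fibres at $s=0,\infty$ and rescaling, we may write the Weierstrass equation as
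\begin{equation}\label{eq:normal}
y^2=P(u)+s+s',\qquad ss'=d,\qquad P(u):=u^3+au+b,
\end{equation}
with $a,b,d\in\C(B)$ and $d\neq0$. The involution
\[\beta\colon(u,y,s,s')\longmapsto(u,-y,s',s)\]
preserves the form $\omega=du\wedge ds/(sy)$ and exchanges the two $II^*$ fibres. The anti-invariant lattice of a Nikulin involution has rank $8$, so $\beta$ acts trivially on $M^\perp$. It is therefore the canonical Nikulin involution of \cite{Mo,CD}. Let $Y$ be the minimal resolution of $X/\beta$. The eight fixed points of $\beta$ define a smooth projective curve $C$, possibly disconnected, of degree $8$ over $B$.

Put $\Delta=4a^3+27b^2$ and $\Delta_\pm=4a^3+27(b\pm2\sqrt d)^2$. By \cite{In,CD,Sh}, the surface $Y$ is geometrically the Kummer surface of a product of two elliptic curves, whose invariants $J_i=j_i/1728$ satisfy
\begin{equation}\label{eq:J}
J_1J_2=-\frac{a^3}{27d},\qquad J_1+J_2=1-\frac{\Delta}{108d},\qquad (J_1-J_2)^2=\frac{\Delta_+\Delta_-}{(108d)^2}.
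\end{equation}
If $\rank N\geq19$, then these curves are geometrically isogenous. If $J_1\neq J_2$, then the affine surface \eqref{eq:normal} is smooth, so the standard fibration has no further reducible fibres and its Mordell-Weil group is the free group $N/M$.

Replacing $(a,b,d)$ by $(h^4a,h^6b,h^{12}d)$ does not change $X$. We may thus regard $a,b,d$ as sections of $L^4,L^6,L^{12}$, for a line bundle $L$ on $B$, in such a way that they nowhere vanish simultaneously to orders at least $4,6,12$. For $p\in B$ we write $a_i,b_i$ for the Taylor coefficients of $a,b$ in a local parameter $t$, and set
\[m:=\ord_pd,\qquad k:=\lfloor m/2\rfloor,\qquad r:=\ord_p(\Delta_+\Delta_-)-m.\]
The \emph{type} of $p$ is the Kodaira type of $y^2=P(u)$ at $p$, where we allow $I_\infty$ and $I_\infty^*$ when $\Delta\equiv0$. If $\ord a\geq4$ and $\ord b\geq6$ we call the type \emph{non-minimal}; in that case $m\leq11$.

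Finally, let $\kappa$ be the larger of the orders of vanishing at $p$ of the two critical values of $P$, whose product is $\Delta/27$. It takes the following values.
\[\begin{array}{c|ccccccccc}
\text{Type}&I_n&II&III&IV&I_n^*&IV^*&III^*&II^*&\text{non-minimal}\\\hline
\kappa&n&1&3/2&2&n+3&4&9/2&5&\geq6
\end{array}\]

\begin{lemma}\label{lem:rank}
Each of the following conditions implies that $\rank N=18$.
\begin{enumerate}
\item Some point has type $I_0$, $III$ or $IV$, with $m>\ord\Delta$.
\item Some point has type $I_n$, with $m=2k$, $1\leq k\leq n$ and $0<r<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $\ord\Delta\leq3\ord a$. By \eqref{eq:J}, $J_1+J_2$ has a pole, of order at least the pole order of $J_1J_2$. So exactly one $J_i$ has a pole, and the two curves are not isogenous.

In (2), Equation \eqref{eq:J} shows that both $J_i$ have poles of order $k$ and that $J_1/J_2\to1$. An isogeny would give a relation $q_1^i=q_2^j$, with $i,j>0$, between the Tate parameters. As $q_1/q_2\to1$, this forces $q_1=q_2$ and hence $r=\infty$.
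\end{proof}

\subsection{Minimal models}\label{sec:mmp}

A \emph{minimal model} over a variety $V$ is a threefold, projective over $V$, with $\Q$-factorial terminal singularities and relatively nef canonical class. Two minimal models that are birational over $V$ are connected by flops. In particular, they are isomorphic in codimension one and have the same analytic singularities over each point of $V$; see \cite{Ko} and \cite[Chapter 6]{KM}.

We will often meet isolated singularities $x_1x_2=h_1\cdots h_l$, where the $h_i$ are distinct irreducible power series in two further variables. The following facts are standard; see \cite{Katz} and \cite[Section 5]{IW}. The local class group is $\Z^l/(1,\ldots,1)$. The divisor $\{x_1=h_i=0\}$ represents the $i$th basis vector, and $\{x_2=h_i=0\}$ represents its negative. We say that a divisor of class $(c_1,\ldots,c_l)$ \emph{separates} $h_i$ from $h_j$ if $c_i\neq c_j$.

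Given an ordered partition of the factors into blocks $I$, put $h_I=\prod_{i\in I}h_i$. Blowing up the divisors $\{x_1=h_I=0\}$ in turn gives a small modification covered by charts $x_1x_2=h_I$. A class becomes $\Q$-Cartier on it exactly when it is constant on each block, and relatively ample if it also increases from block to block. Every class is ample on one of these modifications, so there are no other projective small modifications. We deduce:

\begin{lemma}\label{lem:cA}
Over such a point of an algebraic threefold, a small projective $\Q$-factorialization is covered by charts $x_1x_2=h_I$, where two factors lie in the same block if and only if no global divisor separates them. The same holds, with invariant divisors, for an equivariant small projective modification on which all divisors invariant under an involution are $\Q$-Cartier.
\end{lemma}

We also recall that the only crepant terminal model of the product of a Du Val singularity with a disc is the product of its minimal resolution with the disc.

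\subsection{Weierstrass threefolds}\label{sec:weier}

Consider $y^2=u^3+f_4u+f_6$ over a smooth surface $S$, with $f_i\in H^0(\mathcal L^i)$. This threefold is normal and its canonical sheaf is the pull-back of $\omega_S\otimes\mathcal L$. A \emph{$(4,6)$-point} is a point where $f_4$ and $f_6$ have multiplicities at least $4$ and $6$. When we blow up such a point, we always divide $f_i$ by the $i$th power of the exceptional equation; this gives a crepant birational Weierstrass threefold.

Over a general curve through any other point the equation is minimal, so there the threefold has at worst compound Du Val singularities. These are canonical, and no crepant divisor is centred at such a singular point \cite[Section 5.3]{KM}. Consequently, if the threefold is canonical, a prime divisor on a crepant terminal model that does not dominate $S$ either lies over a $(4,6)$-point or dominates a curve $E\subset S$. The divisors dominating $E$ correspond to the monodromy orbits of components of the Kodaira fibre over the generic point of $E$.

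Call this fibre \emph{split} if the monodromy fixes each component. By Tate's algorithm \cite[Section IV.9]{Si}, splitting is equivalent to the following conditions, in which leading coefficients are taken along $E$.
\begin{itemize}
\item For $I_n$ ($n\geq3$), $IV$ and $IV^*$: the leading coefficient of $f_6$ is a square in $\C(E)$.
\item For $I_0^*$: the residual cubic has all of its roots in $\C(E)$.
\item For $I_n^*$ ($n\geq1$): the leading coefficient of $f_6^n(4f_4^3+27f_6^2)$ is a square.
\end{itemize}

\section{Models for the Kummer fibration}\label{sec:models}

\subsection{The alternate fibration}\label{sec:alt}

Projecting to the $u$-line, we may write $X$ and $Y$ as
\begin{equation}\label{eq:alt}
y_1^2=s(s^2+\alpha s+\delta),\qquad y_2^2=(z+\alpha)(z^2-4\delta),
\end{equation}
where $\alpha=P$, $\delta=d$, $y_1=sy$, $z=s+s'$ and $y_2=(s-s')y$. These are Weierstrass threefolds over the ruled surface $S_0\to B$ that compactifies the total space of $L^2$. Near the section at infinity, with $v=1/u$, the coefficients are $\alpha=v(1+av^2+bv^3)$ and $\delta=v^8d$. On both threefolds, $dt\wedge\omega$ generates the canonical sheaf near the fibre over $p$. Globally, this sheaf is the pull-back of $\omega_B\otimes L$.

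\begin{proposition}\label{prop:canonical}
The canonical sheaves of all minimal models of $X$ and of $Y$ over $B$ are the pull-backs of $\omega_B\otimes L$.
\end{proposition}

\begin{proof}
Let $\mathfrak a=(\alpha^2,\delta)$. We claim that $(S_0,\mathfrak a^{1/4})$ is klt. This is clear along $v=0$, so consider the affine part of the fibre over $p$.

Suppose that $p$ has a Kodaira type. For general $c\in\C$, the surface $y^2=P+cd$ is a minimal Weierstrass model near $p$, so has Du Val singularities. Hence $(S_0,\frac12\{P+cd=0\})$ is klt, and the claim follows from $(P+cd)^2\in\mathfrak a$. If instead the type is non-minimal, we may assume $1\leq m\leq11$ and $d=t^m$, and need only consider $u=t=0$. There $P^2-d\in\mathfrak a$ is semi-quasihomogeneous with principal part $u^6-t^m$. Its log canonical threshold is at least $\frac16+\frac1{11}>\frac14$, which proves the claim.

Now repeatedly blow up points where $\alpha$ and $\delta$ have multiplicities at least $2$ and $4$, dividing them by the second and fourth powers of the exceptional equation. Each exceptional curve has discrepancy at most $0$ for $(S_0,\mathfrak a^{1/4})$. A klt pair has only finitely many such divisors, so the process ends with a surface $S$. Over $S$, neither equation in \eqref{eq:alt} has a $(4,6)$-point. Both threefolds are therefore canonical, and their $\Q$-factorial terminalizations are minimal models with the stated canonical sheaf. All other minimal models agree with these in codimension one.
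\end{proof}

From now on $\calX$ and $\calY$ denote minimal models of $X$ and $Y$ over $B$. The minimal model program over $B$ leaves a smooth family of K3 surfaces unchanged, so in the setting of \cite{DHNT} we may choose $\calY$ to compactify the family $\calY_U$ considered there.

\subsection{The standard fibration}\label{sec:std}

Let $\Sigma\to B$ be the minimal resolution of the conic bundle $ss'=d\zeta^2$, and let $\iota$ be the involution $s\leftrightarrow s'$. The curve $\zeta=0$ consists of two disjoint sections exchanged by $\iota$. Let $\calW\to\Sigma$ be the Weierstrass threefold with
\[f_4=a\zeta^4,\qquad f_6=\zeta^5(b\zeta+s+s').\]
The involution $\beta$ is regular on $\calW$. Since $ds/s$ generates $\omega_{\Sigma/B}(\{\zeta=0\})$, the form $dt\wedge\omega$ generates $\omega_{\calW}$ near the fibre over $p$. So $\calW$ is crepant birational to $\calX$, and hence canonical. Over $\zeta=0$ its singularities are locally products of $E_8$ with a disc; elsewhere we set $\zeta=1$.

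If $m>0$, the fibre of $\Sigma$ over $p$ is a reduced chain $E_0,\ldots,E_m$, which $\iota$ reverses. We compute in an analytic parameter with $d=t^m$, although all of our blow-ups have algebraic centres. At $E_i\cap E_{i+1}$ there are coordinates with
\begin{equation}\label{eq:chain}
E_i=\{\xi=0\},\quad E_{i+1}=\{\eta=0\},\quad t=\xi\eta,\quad s=t^i\eta,\quad s'=t^{m-i-1}\xi.
\end{equation}

If $p$ has type $I_n$ with $n\geq1$, the Morse lemma gives $P=v^2+\gamma(t)$ near the double root, with $\ord\gamma=n$. Near $E_1\cup\cdots\cup E_{m-1}$, the singularities of $\calW$ are then described by
\begin{equation}\label{eq:mult}
x_1x_2=Q:=\gamma(t)+s+s',
\end{equation}
where $x_1,x_2=\sqrt{-1}(v\pm y)$ are exchanged by $\beta$. Note that $\ord\Delta_\pm=\ord(\gamma\pm2\sqrt d)$ if $m>0$.

Occasionally we will blow up an $\iota$-stable set of $(4,6)$-points, keeping the names $\Sigma$ and $\calW$.

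\subsection{Equivariant models}\label{sec:equiv}

An \emph{equivariant model} is a crepant projective birational morphism $\calZ\to\calW$ such that $\calZ$ is terminal, $\beta$ is regular on $\calZ$, and every $\beta$-invariant divisor is $\Q$-Cartier. Such models exist by the equivariant minimal model program \cite{Pr}.

We may moreover require $\calZ$ to dominate a given equivariant crepant projective modification $\calW_1$ of an invariant open subset of $\calW$. To see this, extend $\calW_1$ to any equivariant projective modification of $\calW$ and resolve equivariantly. Then run the program first over this extension and afterwards over $\calW$; the second run changes nothing over the open subset. The map $\calZ\to\calW_1$ is an isomorphism over smooth points and is small over terminal points.

Since $\beta$ preserves $dt\wedge\omega$, the quotient $\calZ/\beta$ is crepant birational to $\calY$, and it is $\Q$-factorial. We may take $\calY$ to be a $\Q$-factorial terminalization of it. Then $\calY$ is a minimal model over $\Sigma/\iota$. By Section \ref{sec:mmp}, when finding its singularities over a point of $\Sigma/\iota$ we are free to choose $\calZ$ to suit that point.

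\begin{lemma}\label{lem:key}
Suppose that $\calX$ is smooth over $p$, and let $z$ be a singular point of $\calZ$ over $p$. Then some component $D$ of the fibre over $p$ is not $\Q$-Cartier at $z$. In particular, $D\neq\beta D$ and $z\in D\cap\beta D$.
\end{lemma}

\begin{proof}
Restriction to $X$ maps the class group of $\calZ$ onto $N$, with kernel generated by components of fibres. We have $N=M\oplus(N\cap M^\perp)$. As $\beta$ acts trivially on the second summand, it is spanned over $\Q$ by invariant divisors. The first is spanned by the zero section, which is invariant, and by divisors over $\zeta=0$, each of which is disjoint from its image under $\beta$. All of these are $\Q$-Cartier.

If the components of the fibre were $\Q$-Cartier at $z$ too, then a small $\Q$-factorialization of $\calZ$ would be an isomorphism over $z$. But this is a minimal model of $X$, so is smooth over $p$. The last assertion holds because $D+\beta D$ is $\Q$-Cartier.
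\end{proof}

\begin{remark}\label{rem:18}
If $\rank N=18$, the same generators show that, when applying Lemma \ref{lem:cA} away from the zero section and from $\zeta=0$, we need only test fibre components $D$. In the equivariant case we need only test the sums $D+\beta D$.
\end{remark}

\section{Singular fibres}\label{sec:fibres}

The fibres that cause singularities are listed in Table \ref{tab:exc}. The last two rows involve a global condition. Six of the fixed points of $\beta$ are given by $y=0$, $s=s'=\pm\sqrt d$ and $P(u)\pm2\sqrt d=0$. In each of these rows we use them to mark two points of $C$ over $p$. In row (d), one of the cubics $P\pm2\sqrt d$ has discriminant of order $k+1$, and we mark its two colliding roots. In row (e), we mark the two points of $C$ at which $u^2/a=-1$.

\begin{table}[ht]
\begin{tabular}{|c|l|l|c|}
\hline
&Order of $d$&Type of $p$&Singularity\\\hline
(a)&$m=2k+1$&$I_n$ with $\min(n,k)=2$&$A_1$\\
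(b)&$m=2k$, $k\geq3$ odd&$I_n$ with $n\geq k$ and $r=0$&$A_1$\\
(c)&$m=6$&$IV$&$A_1$\\
(d)&$m=2k$, $k\geq3$ odd&$I_n$ with $n\geq k$ and $r=1$&$A_3$\\
(e)&$m\geq5$ odd&$III$&$A_3$\\\hline
\end{tabular}
\medskip
\caption{Exceptional points. The value $n=\infty$ is allowed.}\label{tab:exc}
\end{table}

\begin{definition}
A point $p\in B$ is \emph{exceptional} if $\rank N=18$, the point appears in Table \ref{tab:exc} and, in rows (d) and (e), the two marked points lie on the same component of $C$.
\end{definition}

\begin{theorem}\label{thm:local}
Suppose that $\calX$ is smooth over $p$. If $p$ is not exceptional, then $\calY$ is smooth over $p$. If $p$ is exceptional, then $\calY$ has exactly one singular point over $p$, of the type shown in Table \ref{tab:exc}.
\end{theorem}

We prove this in Sections \ref{sec:even} and \ref{sec:odd}, after two lemmas.

\subsection{Two local computations}

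The first lemma passes from $\calZ$ to $\calY$.

\begin{lemma}\label{lem:quot}
The threefold $\calY$ is smooth over the image of any smooth point of $\calZ$, and two nodes of $\calZ$ exchanged by $\beta$ give one node of $\calY$. Suppose that $\calZ$ has a point
\begin{equation}\label{eq:A3}
x_1x_2=\tau(w^2-\tau),\qquad\beta(x_1,x_2,\tau,w)=(x_2,x_1,\tau,-w).
\end{equation}
Then the fixed curve of $\beta$ has two branches there. If they lie on different irreducible components of the fixed curve, then $\calY$ is smooth over the image of this point. Otherwise it has exactly one singularity over it, of type $A_3$.
\end{lemma}

\begin{proof}
At a smooth fixed point $\beta$ has eigenvalues $(1,-1,-1)$, so the quotient is the product of a surface node with a disc. The second statement holds because $\calZ/\beta$ is $\Q$-factorial.

Put $v=x_1-x_2$. Then \eqref{eq:A3} reads $(x_1+x_2)^2+(2\tau-w^2)^2=v^2+w^4$. We write this as $z_1z_2=v^2+w^4$, where $\beta$ fixes $z_1,z_2$ and negates $v,w$. The fixed curve is $v=w=z_1z_2=0$. Blowing up its image in the quotient is crepant. One chart is smooth and the other, with $v'=v/w$ and $w'=w^2$, is
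\[z_1z_2=w'(v'^2+w').\]
This has one singular point, of type $A_3$. Only the exceptional divisors can fail to be $\Q$-Cartier. Locally they are $\{z_1=w'=0\}$ and $\{z_2=w'=0\}$, one over each branch. Each separates the two factors, but their sum does not. Now apply Lemma \ref{lem:cA}.
\end{proof}

The second lemma shows that an extra class in $N$ removes the nodes in rows (a) and (b). In row (a), let $x\in\Sigma$ be the point $E_k\cap E_{k+1}$. In row (b), the function $Q/t^k$ restricts on $E_k$ to $\sigma+\sigma^{-1}+\gamma_k$, where $\sigma=s/t^k$ and $\gamma_k$ is the coefficient of $t^k$ in $\gamma$. As $r=0$ we have $\gamma_k\neq\pm2$, so there are two simple zeros, exchanged by $\iota$. Let $x$ be either of them.

\begin{lemma}\label{lem:section}
If $p$ appears in row \textup{(a)} or \textup{(b)} and $\rank N\geq19$, then $\calZ$ may be chosen smooth over $x$.
\end{lemma}

\begin{proof}
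In both rows $\gamma\pm2\sqrt d\not\equiv0$, so $J_1\neq J_2$ and the standard fibration has a section $R$ of infinite order. Its class is the sum of the zero section $O$, a multiple of the fibre, and an element of $M^\perp$. Hence $\beta R=R$. We will show that the closure of $R$ in $\calW$ is not $\Q$-Cartier over $x$.

Let $\Omega$ be a small simply connected neighbourhood of $\Gamma=E_1\cup\cdots\cup E_{m-1}$. Over $\Omega$, the threefold $\calW$ is a Tate curve $\C^*/q^{\Z}$, where $q$ is a unit multiple of $Q$. The section $R$ is regular where $Q\neq0$, and by Tate uniformization \cite[Chapter V]{Si} it lifts to a meromorphic function near a general point of each component of $\{Q=0\}$. Meridians generate the fundamental group of $\Omega\setminus\{Q=0\}$. So $R$ is represented by a meromorphic function $z$ on $\Omega$, with divisor supported in $\{Q=0\}$. Since $\Gamma$ is negative definite, a principal divisor on $\Omega$ is determined by its non-compact part.

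We claim that no nonzero section $R'$ is represented by a unit. Recall that the smooth locus of $\calW\to\Sigma$ is its relative $\Pic^0$, so a rational section with Cartier closure is a regular section of this locus. A unit makes $R'$ such a section over $\Omega$. Over the remaining points of $E_0$ and $E_m$, the threefold $\calW$ is smooth or has transverse $E_8$ singularities, so is locally factorial. Thus $R'$ is regular near the whole fibre over $p$. Over $E_0$ and $E_m$ we have rational elliptic surfaces with a $II^*$ fibre, which have no nonzero sections. The unit is constant on $\Gamma$, so it equals $1$ there. Hence $R'$ and $O$ agree over the whole fibre, and by constancy of degrees $R'.O=O^2=-2$ on $X$. This forces $R'=O$, proving the claim.

In row (a) with $n\geq3$ we have $m=5$, and \eqref{eq:chain} shows that $\{Q=0\}$ has just one non-compact branch, which is reduced. Then some $zq^i$ is a unit, so this case cannot occur. In the other cases there are two reduced non-compact branches $H_\pm$, exchanged by $\iota$. They cross $E_2$ and $E_{m-2}$ in row (a), and both cross $E_k$ in row (b). For suitable $i$ we have
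\[\operatorname{div}(z^2q^i)=l(H_+-H_-)+\sum_{j=1}^{m-1}l_jE_j.\]
The claim gives $l\neq0$, and symmetry gives $l_{m-j}=-l_j$.

In row (b) it follows that $l_k=0$. In row (a) we have $l_k=-l_{k+1}\neq0$. Indeed, otherwise $lH_++\sum_{j\leq k}l_jE_j$ would have degree zero on $E_1,\ldots,E_k$, which forces $l_k\neq0$ because the inverse Cartan matrix has positive entries. In neither row, therefore, is this divisor proportional to $\operatorname{div}(q)$ near $x$. So no nonzero multiple of $R$ is a regular section of the smooth locus near $x$, and $R$ is not $\Q$-Cartier there.

Now let $\calW_1=\operatorname{Proj}\bigoplus_{i\geq0}\calO_{\calW}(iR)$. This algebra is finitely generated because $\calW$ is a canonical threefold \cite{Kaw}. So $\calW_1$ is an equivariant small modification, which is nontrivial over $x$. There $\calW$ is toric, with equation $x_1x_2=\xi^2\eta^2$ or $x_1x_2=t^kv$. Each of these has exactly two nontrivial small modifications, covered by charts $x_1x_2=\xi^2$ and $x_1x_2=\eta^2$, or by $x_1x_2=t^k$ and $x_1x_2=v$. These charts are smooth or are products of Du Val singularities with a disc, so $\calZ$ is smooth over them.
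\end{proof}

In the next two subsections we assume that $\calX$ is smooth over $p$. If $D$ is as in Lemma \ref{lem:key}, then the images of $D$ and $\beta D$ in $\Sigma$ meet. So $D$ either lies over a $(4,6)$-point fixed by $\iota$, or dominates a curve $E$ that meets $\iota E$.

Call an $\iota$-stable curve $E$ \emph{inert} if $\beta$ preserves every prime divisor dominating it. Such a curve cannot carry $D$. Since $\beta$ preserves the zero section, $E$ is inert if the fibre over its generic point is non-split or has one of the types $I_0$, $I_1$, $I_2$, $II$, $III$, $III^*$, $II^*$.

\subsection{Fibres with $m$ even}\label{sec:even}

If $m=0$, the fibre of $\Sigma$ is a single curve, of type $I_0$ and without $(4,6)$-points, so $\calZ$ is smooth over $p$.

Let $m=2k\geq2$. Only $E_k$ is relevant. Call its intersections with $E_{k\pm1}$ its \emph{ends}. Away from them we have coordinates $t$ and $\sigma=s/t^k$, in which
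\[f_4=a,\qquad f_6=b+ct^k,\qquad c:=\sigma+\sigma^{-1}.\]
The fixed points of $\iota$ on $E_k$ are $\sigma=\pm1$. Near them we use a coordinate $w$ with $w^2=c\mp2$, so that $\iota(w)=-w$.

\subsubsection{The case $\kappa<k$}

Adding $ct^k$ to $P$ does not alter the orders of its critical values. So the type along $E_k$ is that of $p$, and only the ends can be $(4,6)$-points. We are done unless the type is $I_n$ with $n\geq3$, $IV$, $I_n^*$ or $IV^*$. For these types $\kappa\leq k-1$.

The surfaces $y^2=P+ht^{k-1}$ then have the same Kodaira type at $p$ for all $h$ near $0$. They therefore admit a simultaneous minimal resolution by blow-ups, to which $y\mapsto-y$ lifts. The function $h=(s+s')/t^{k-1}$ is regular near $E_k$ and vanishes on it. Let $\calW_1$ be the pull-back of the simultaneous resolution by $(t,h)$; for this construction we take $t$ to be algebraic. It is smooth over $E_k$ away from the ends. Over the ends it has equations $\xi\eta=\phi$, where $\phi$ is a local equation of the Kodaira fibre in its elliptic surface. So $\calW_1$ is normal, and it is crepant and equivariant by construction.

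The divisors over $E_k$ are the products $\Theta\times E_k$, where $\Theta$ is a component of the Kodaira fibre, and $\beta$ acts on the set of $\Theta$ by inversion. A component meets its inverse without equalling it only in type $I_n$ with $n$ odd and in type $IV$, and then in a single point. By Lemma \ref{lem:key} we are left with one point over each end, of the form
\[\xi\eta=\phi_1\phi_2\qquad\text{or}\qquad\xi\eta=\phi_0\phi_1\phi_2\]
respectively. Here the $\phi_i$ define smooth, pairwise transverse curves, and inversion exchanges those defined by $\phi_1$ and $\phi_2$.

Consider the end $E_{k-1}\cap E_k$. If $D$ dominates $E_{k-1}$, then the invariant divisor $D+\beta D$ agrees with $D$ there. The leading coefficient of $f_6$ along $E_{k-1}$ is constant, unless the type is $IV$ and $k=3$. Outside that case the fibre over $E_{k-1}$ is split, so the divisors $\{\xi=\phi_i=0\}$ separate all of the factors and $\calZ$ is smooth.

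The remaining case is row (c), where $\rank N=18$ by Lemma \ref{lem:rank}. The leading coefficient is now $b_2+\eta$, which is not a square. So the divisors over $E_{k-1}$ have classes $(1,0,0)$ and $(0,1,1)$, and the $\beta$-orbits of divisors over $E_k$ give their negatives. By Lemma \ref{lem:cA} and Remark \ref{rem:18}, $\calZ$ has exactly one node over each end. Thus $\calY$ has one node.

\subsubsection{Type $I_n$ with $n\geq k$}

There are no $(4,6)$-points, and we use \eqref{eq:mult}. Along $E_k$ we have $Q=t^k(c+\gamma/t^k)$, and at the end $E_{k-1}\cap E_k$ the function $Q$ is a unit times $\xi^{k-1}\eta^k$. Blowing up $x_1=x_2=\eta=0$ in $x_1x_2=\eta^2Q'$ is crepant, and gives two smooth charts along with the chart $x_1x_2=Q'$. Do this $\lfloor k/2\rfloor$ times along $E_k$.

If $k$ is even, the last chart meets only one divisor dominating $E_k$. This divisor is invariant, so $\calZ$ is smooth by Lemma \ref{lem:key}. If $k=1$, then $E_k$ is inert. So let $k\geq3$ be odd. A further $(k-1)/2$ blow-ups along each of $E_{k\pm1}$ make the threefold smooth over the ends. It remains to study
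\[x_1x_2=t\,(c+\gamma/t^k).\]
The fibre components in this chart are $\{x_i=t=0\}$, for $i=1,2$. They are exchanged by $\beta$, and their sum is Cartier.

If $r=0$, we are in row (b) and there are two nodes exchanged by $\beta$. When $\rank N=18$ they persist on $\calZ$, by Remark \ref{rem:18}, so $\calY$ has one node. Otherwise $\calY$ is smooth by Lemma \ref{lem:section}.

If $r>0$, rescaling gives $x_1x_2=t(w^2-t^r)$ near one fixed point of $\iota$, and the chart is smooth over the rest of $E_k$. For $r=\infty$, blowing up $x_1=x_2=w=0$ is an equivariant crepant resolution. For finite $r$ we have $\rank N=18$ by Lemma \ref{lem:rank}. No divisor then separates factors of $w^2-t^r$, so a minimal model of $X$ contains the chart $x_1x_2=w^2-t^r$. Smoothness of $\calX$ forces $r=1$, which is row (d). The singular point persists on $\calZ$ and has the form \eqref{eq:A3}. The fixed branches through it are the marked ones, so Lemma \ref{lem:quot} gives the result.

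\subsubsection{The remaining types with $\kappa\geq k$}\label{sec:evenadd}

No nonconstant linear polynomial in $c$ is a square in $\C(\sigma)$, since it has a simple pole at $\sigma=0$. The fibre over the generic point of $E_k$ is therefore as follows.
\begin{itemize}
\item If $k=1$, it has type $II$.
\item If $k=2$, it has type $IV$ and is non-split, the leading coefficient of $f_6$ being $b_2+c$.
\item If $k=3$, it has type $I_0^*$ and is non-split, since the roots of $u^3+a_2u+b_3+c$ have poles of order $\frac13$ at $\sigma=0$.
\item If $k\geq4$ and $p$ has type $I_n^*$, it has type $I_{k-3}^*$. It is non-split, since the leading coefficient of $f_6$ is $b_3\neq0$ and that of the discriminant is $54b_3c$ plus a constant.
\item Otherwise $k\in\{4,5\}$. For $k=4$ it has type $IV^*$ with leading coefficient $b_4+c$, so is non-split. For $k=5$ it has type $II^*$.
\end{itemize}
Thus $E_k$ is inert. A fixed point of $\iota$ can be a $(4,6)$-point only in the last item, and then
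\[(f_4,f_6)=(t^4a',\ t^kw^2+t^6b')\]
for power series $a',b'$ in $t$. Blow it up. In the charts $w=tw_1$ and $t=wt_1$, the coefficients become
\[(a',\ t^{k-4}w_1^2+b')\qquad\text{and}\qquad(t_1^4a',\ w^{k-4}t_1^k+t_1^6b').\]
The only $(4,6)$-point left is $w=t_1=0$, when $k=5$. Blowing this up gives, in the charts $w=t_1w_2$ and $t_1=wt_2$,
\begin{equation}\label{eq:lastblow}
(a',\ w_2+b')\qquad\text{and}\qquad(t_2^4a',\ t_2^5+t_2^6b'),
\end{equation}
which have no $(4,6)$-points. The Weierstrass threefold is smooth over the generic point of each new curve, so the fibres there are irreducible and the new curves are inert. Hence $\calZ$ is smooth over $p$.

\subsection{Fibres with $m$ odd}\label{sec:odd}

Let $m=2k+1$. Any singular point of $\calZ$ over $p$ lies over $o=E_k\cap E_{k+1}$. There $\iota$ exchanges $\xi$ and $\eta$, and
\[f_4=a,\qquad f_6=b+t^k(\xi+\eta).\]
The point $o$ is a $(4,6)$-point exactly when $\ord a\geq2$, $\ord b\geq3$ and $k\geq3$.

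If $k\leq1$ or $\kappa\leq1$, the generic fibres over $E_k$ and $E_{k+1}$ are irreducible. Near $o$ the fibre components are then the pull-backs of these curves, so they are Cartier and $\calZ$ is smooth. We assume from now on that $k\geq2$ and $\kappa>1$.

\subsubsection{Type $I_n$}

Put $e=\min(n,k)\geq2$. Then $Q=t^eh$, where $h$ is a unit if $n\leq k$ and $h\equiv\xi+\eta\pmod t$ otherwise. Blow up $x_1=x_2=t=0$ repeatedly, $\lfloor e/2\rfloor$ times in all. Each step is crepant and equivariant. It lowers the exponent of $t$ by $2$ and produces two further charts $\xi\eta=x_i\tau$, where $\tau=t/x_i$.

The fibres over $E_k$ and $E_{k+1}$ are split of type $I_e$. Label the divisors over them cyclically as $D_j$ and $D_j'$, with $j\in\Z/e\Z$, so that $\beta D_j=D'_{-j}$. There is one singular point over $o$ for each adjacent pair $i,i+1$. With at most one exception, it is a node $\xi\eta=\phi_i\phi_{i+1}$, where $D_j=\{\xi=\phi_j=0\}$ and $D'_j=\{\eta=\phi_j=0\}$.

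If $e\geq3$, some $j\in\{i,i+1\}$ has $j\neq-j$, and then $D_j+D'_{-j}$ separates the two factors. The exception occurs when $e$ is odd and $h$ is not a unit, and is the point $x_1x_2=\xi\eta h$. There the invariant divisor $\{x_1=\xi=0\}+\{x_2=\eta=0\}$ has class $(1,-1,0)$, so it separates all three factors. Thus $\calZ$ is smooth when $e\geq3$.

If $e=2$, we are in row (a). There are two nodes, exchanged by $\beta$, and each $D_j+\beta D_j=D_j+D_j'$ is Cartier at both. So $\calY$ has one node if $\rank N=18$. Otherwise it is smooth by Lemma \ref{lem:section}.

\subsubsection{The remaining types, when $o$ is not a $(4,6)$-point}

Write $f_4=ta'$ and $f_6=t^2b'$, and blow up $y=u=t=0$; this is crepant and equivariant. In each of the three cases below, the chart in which $t$ generates the exceptional ideal is smooth over $o$. In the chart $y=uw$, $t=u\tau$, eliminating $u$ gives
\[\xi\eta=\tau(w^2-a'\tau-b'\tau^2),\]
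where $\beta$ exchanges $\xi$ with $\eta$ and negates $w$. The origin is the only singular point over $o$.

Type $III$ is row (e), and $\rank N=18$ by Lemma \ref{lem:rank}. Here $\epsilon=a'+b'\tau$ is an invariant unit. Multiplying $\tau$ by $\epsilon$ and $\xi,\eta$ by $\sqrt\epsilon$ gives \eqref{eq:A3}. Each sum $D+\beta D$ through this point is cut out by one of the two factors, so the point persists on $\calZ$. On the fixed branches $w=0$, so $u=-\epsilon\tau$ and $u^2/a\to-1$. They are thus the marked ones, and Lemma \ref{lem:quot} gives the result.

In type $IV$, $t$ divides $a'$ and $b'$ is a unit. Absorbing units, we obtain $\xi\eta=\tau(w-\tau)(w+\tau)$. If $k\geq3$, the fibres over $E_k$ and $E_{k+1}$ are split. The invariant divisor $\{\xi=w-\tau=0\}+\{\eta=w+\tau=0\}$ then has class $(0,1,-1)$, so $\calZ$ is smooth. If $k=2$ they are non-split, as $b'$ restricts to $b_2+\eta$ on $E_k$, and $\rank N=18$ by Lemma \ref{lem:rank}. No divisor separates $w-\tau$ from $w+\tau$, so $\calX$ has a node over $p$, contrary to assumption.

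In all other types $k=2$, $t$ divides $a'$, and $b'\equiv\xi+\eta\pmod t$. The equation becomes $\epsilon\xi\eta=\tau w^2-\tau^3(\xi+\eta)$ for a unit $\epsilon$, that is,
\[(\epsilon\xi+\tau^3)(\epsilon\eta+\tau^3)=\tau(\epsilon w^2+\tau^5).\]
After rescaling $w$, the last factor is irreducible and singular. By Lemma \ref{lem:cA}, this again contradicts the smoothness of $\calX$.

\subsubsection{The case where $o$ is a $(4,6)$-point}

Blow up $o$. The exceptional curve $E$ is now the only component of the fibre that meets its image under $\iota$. In the chart $\xi=v$, $\eta=v\sigma$, we have $E=\{v=0\}$ and
\[t=v^2\sigma,\qquad f_4=a/v^4,\qquad f_6=b/v^6+v^{m-6}\sigma^k(1+\sigma).\]
The fixed points of $\iota$ on $E$ are $\sigma=\pm1$.

If $p$ has type $I_n^*$, then $(f_4,f_6)$ restricts to $(a_2\sigma^2,b_3\sigma^3)$ on $E$. The generic fibre is either smooth, or multiplicative with $f_6|_E$ not a square. So $E$ is inert, and $\sigma=\pm1$ are not $(4,6)$-points. For the other types there are the following possibilities.
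\begin{enumerate}
\item If $m=7$, the type along $E$ is $II$.
\item If $m=9$ and $p$ is not of type $IV^*$, or if $m\geq11$ and $p$ has type $III^*$, then the type along $E$ is $I_0^*$. The residual cubic is $u^3+a_3\sigma^3u+\sigma^4(1+\sigma)$ or $u^3+a_3\sigma^3u$ respectively. It has a root vanishing to order $\frac43$ or $\frac32$ at $\sigma=0$, so the fibre is non-split.
\item If $m\geq11$ and $p$ has type $II^*$, the type along $E$ is $IV^*$. It is non-split, as the leading coefficient of $f_6$ is $b_5\sigma^5$.
\item If $m=11$ and the type of $p$ is non-minimal, the type along $E$ is $II^*$.
\item If $m\geq9$ and $p$ has type $IV^*$, the type along $E$ is $IV$.
\end{enumerate}
In (1)--(4) the curve $E$ is inert. The only $(4,6)$-point fixed by $\iota$ is $\sigma=-1$ in (4). There $v^4$ divides $f_4$, and $f_6=v^5w$ for a coordinate $w$. As in \eqref{eq:lastblow}, one blow-up removes this point and the new curve is inert. So $\calZ$ is smooth in these four cases.

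In (5), $v^2\sigma^3$ divides $f_4$, and $f_6$ is a unit times $v^2\sigma^4$. Blow up the two $(4,6)$-points $\sigma=0,\infty$ of $E$. Along the whole strict transform of $E$, the coefficient $f_6$ is then a unit times the square of a local equation, and this square divides $f_4$. So the singularities of $\calW$ over $E$ are locally products of $A_2$ with a disc, and $\calZ$ is smooth.

This completes the proof of Theorem \ref{thm:local}. \qed

\subsection{Fibres along which $\calX$ is singular}

It can happen that $\calY$ is smooth although $\calX$ is not. We do not classify all such fibres, but the following case suffices for the threefolds of \cite{DHNT}.

\begin{proposition}\label{prop:sing}
Suppose that $d(p)\neq0$ and $J_1\not\equiv J_2$. Then $\calY$ is smooth over $p$ if and only if every irreducible component of the fixed curve of $\beta$ in $\calZ$ is smooth over $p$.
\end{proposition}

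\begin{proof}
Away from $\zeta=0$, a singular point of $\calW$ over $p$ has $y=0$ and $s=s'$. Its equation is $x_1x_2=P\pm2\sqrt d$, where the right-hand side is reduced and $\beta$ negates $x_1$ and $x_2$. So $\calZ$ is covered there by charts $x_1x_2=h_I(u,t)$ with the same action. In each of them the fixed curve is $x_1=x_2=h_I=0$.

The quotient of such a chart is $z_1z_2=h_I^2$. Blowing up the image of the fixed curve is crepant and gives two charts $z_iz'=h_I$, with an exceptional divisor $\{z_i=h_j=0\}$ for each branch $h_j$. Since $\calZ/\beta$ is $\Q$-factorial, two factors are separated by a global divisor exactly when their branches lie on different irreducible components of the fixed curve. The result follows from Lemma \ref{lem:cA}.
\end{proof}

\section{Calabi-Yau threefolds fibred by Kummer surfaces}\label{sec:CY}

\subsection{Existence of smooth models}

A Calabi-Yau threefold fibred by K3 surfaces is a minimal model over $B=\PP^1$, so the preceding results apply to it.

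\begin{theorem}\label{thm:CY}
Let $\calX$ be a Calabi-Yau threefold fibred by $M$-polarized K3 surfaces. Then its quotient by the fibrewise Nikulin involution is birational to a projective $\Q$-factorial terminal threefold $\calY$, fibred by Kummer surfaces, with $\omega_{\calY}\cong\calO_{\calY}$ and $H^1(\calY,\calO_{\calY})=0$. Moreover:
\begin{enumerate}
\item $\calY$ has one singular point over each exceptional point, and no others. There are at most four, each of type $A_1$ or $A_3$.
\item The quotient is birational to a Calabi-Yau threefold if and only if there are no exceptional points.
\item If $\rank N\geq19$, then $\calY$ is a Calabi-Yau threefold.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:canonical}, $\deg L=2$ and $\omega_{\calY}$ is trivial. As $\calY$ has rational singularities and is dominated by $\calX$, we have $H^1(\calY,\calO_{\calY})=0$. The section $d$ has degree $24$ and vanishes to order at least $5$ at each exceptional point. So (1) and (3) follow from Theorem \ref{thm:local}. For (2), a Calabi-Yau threefold birational to $\calY$ is a minimal model over a point, so has the same singularities as $\calY$.
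\end{proof}

\begin{remark}
Points of types $A_1$ and $A_3$ have analytic small resolutions. So the Kummer family always has a smooth compact complex model with trivial canonical bundle, and the exceptional points obstruct only its projectivity.
\end{remark}

\begin{example}\label{ex:nodes}
We show that the bound in (1) is sharp. Fix $0\leq\nu\leq4$ and let $P=\prod_{i=1}^3(u-e_i)$, where the $e_i$ are general binary quartics with sum zero. Twelve points of $\PP^1$ have type $I_2$ and the rest have type $I_0$. Choose $d$ of degree $24$ with zeros of order $5$ at $\nu$ of the former and simple zeros at $24-5\nu$ of the latter, and multiply it by a general constant.

We check that $\calW$ has a projective crepant resolution. This is clear along $\zeta=0$. Elsewhere, singular points with $d\neq0$ correspond to singular points of the curve $P^2/d=4$. There are none, by generic smoothness and the choice of constant. Over points of $E_0$ and $E_m$ that lie on no other $E_i$, the threefold is smooth because $s+s'$ is a coordinate there. At a simple zero of $d$, the elliptic fibre over $E_0\cap E_1$ is smooth.

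At a zero of order $5$, the function $Q$ defines a normal crossings divisor. It consists of $E_1,\ldots,E_4$ with multiplicities $1,2,2,1$, and two reduced branches crossing $E_2$ and $E_3$. Its reduced components are disjoint. So blowing up the singular curve of $x_1x_2=Q$ over $E_2$, and then that over $E_3$, gives a crepant resolution.

We obtain a smooth projective $\calX$ with trivial canonical bundle. It is fibred by K3 surfaces over $\PP^1$, so has no holomorphic $1$-forms and is Calabi-Yau. Since $d$ has a simple zero of type $I_0$, Lemma \ref{lem:rank} gives $\rank N=18$. Its proof shows that $M$ is the whole N\'eron-Severi lattice of a very general fibre, so $\calX$ is of the kind considered in \cite{DHNT}. The $\nu$ zeros of order $5$ lie in row (a), so $\calY$ has exactly $\nu$ nodes. For $\nu\geq1$, the quotient is therefore not birational to any Calabi-Yau threefold.
\end{example}

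\subsection{The mirror quartic case}

Let $\calX_2$ be the family of mirror quartics over the $\lambda$-line used in \cite{DHNT}. Let $g$ be a rational function satisfying the conditions of \cite[Proposition 4.4]{DHNT}, and let $\calY_g$ be the associated Kummer fibred threefold. It is a minimal model of the quotient of $g^*\calX_2$. By \cite[Proposition 4.5]{DHNT}, it has trivial canonical sheaf and is smooth away from its fibres over $g^{-1}(\frac1{256})$.

\begin{theorem}\label{thm:M2}
The threefold $\calY_g$ is smooth if and only if one of the following holds:
\begin{enumerate}
\item $g$ is unramified over $\frac1{256}$;
\item $256g=1-(1-h^2)^2$ for a rational function $h$;
\item $256g=(1-h^2)^2$ for a rational function $h$ that is unramified over $\pm\sqrt2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The fibre of $\calX_2$ over $\frac1{256}$ is an irreducible nodal K3 surface, so $m=0$ there. The invariants in \cite[Section 4.1]{DHNT} give
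\[(J_1-J_2)^2=\frac{(1-256\lambda)(1-81\lambda)^2}{(1728\lambda^2)^2},\]
so $\Delta_+\Delta_-$ has a simple zero at $\frac1{256}$. The threefold $\calW$ of $\calX_2$ is thus smooth over this point away from $\zeta=0$, and exactly two sheets of the fixed curve collide.

At a point of ramification index $e$, the pull-back of $\calW$ has local equation $x_1x_2=v^2-t^e$. Its fibre is irreducible, and $N=M_2$ both before and after base change. So every divisor is locally equivalent to a pull-back, hence Cartier, and $\calZ$ has the same local equation. By Proposition \ref{prop:sing}, $\calY_g$ is smooth over this point if and only if $e=1$ or the two colliding sheets lie on different components of $C$.

By \cite[Lemma 4.8]{DHNT}, these sheets belong to a rational four-fold cover of the $\lambda$-line with ramification profiles $[2,2]$, $[2,1,1]$, $[4]$ over $0$, $\frac1{256}$, $\infty$. This cover must be $256\lambda=(1-\theta^2)^2$. Its sheets are $\pm\theta,\pm\theta'$, where $\theta^2+\theta'^2=2$. Its monodromy group is dihedral of order $8$, and the colliding pairs are $\{\pm\theta\}$ and $\{\pm\theta'\}$. Let $G$ be the monodromy group of its pull-back by $g$.

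If $G$ contains the centre, then each colliding pair lies in one orbit, so smoothness is equivalent to (1). Otherwise $|G|\leq2$, and up to conjugacy there are two cases.

In the first, $G$ is contained in the group generated by $\theta\leftrightarrow\theta'$. This is equivalent to the rationality of $h=(\theta+\theta')/\sqrt2$, that is, to (2). Both pairs are then separated, so $\calY_g$ is smooth.

In the second, $G$ is generated by $\theta'\mapsto-\theta'$, and $h=\theta$ is rational. The pair colliding where $h=0$ is separated, whereas the pair colliding where $h=\pm\sqrt2$ is not. So smoothness is equivalent to $h$ being unramified over $\pm\sqrt2$. Conversely, any $g$ as in (3) falls under this second case.
\end{proof}

\subsection{Hodge numbers}

We return to general $(a,b,d)$, with $B=\PP^1$ and $\deg L=2$. Let $S$ be the surface constructed in the proof of Proposition \ref{prop:canonical}, and let $E$ be a component of one of its fibres $S_p$. Write $\mu,i,l$ for the orders of $\alpha$, $\delta$ and $\alpha^2-4\delta$ along $E$, and define $\rho_E$ and $q_E$ by Table \ref{tab:hodge}.

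In that table, $\tilde E\to E$ is the double cover given by the square root of the leading coefficient of the function shown. Where two values of $\rho_E$ appear, the first applies if $\tilde E$ is disconnected and the second if it is connected. We write $p_g$ for the sum of the genera of the components of a smooth curve. In the first row, $q_E=1$ precisely when the elliptic curve $y_2^2=(z+\alpha)(z^2-4\delta)$ over $\C(E)$ is constant.

\begin{table}[ht]
\begin{tabular}{|l|l|c|c|c|}
\hline
Orders&Fibre&$\tilde E$&$\rho_E$&$q_E$\\\hline
$i=l=0$&$I_0$&&$1$&$0$ or $1$\\
$\mu=0$, $i+l>0$&$I_n$, $n=i+2l$&$\alpha$&$n$;\ $\lfloor\frac n2\rfloor+1$&$\lfloor\frac{n-1}2\rfloor p_g(\tilde E)$\\
$\mu\geq1$, $i=1$&$III$&&$2$&$0$\\
$\mu\geq2$, $i=3$&$III^*$&&$8$&$0$\\
otherwise&$I_n^*$, $n=i+2l-6$&$\alpha^n\delta$&$n+5$;\ $n+4$&$p_g(\tilde E)$\\\hline
\end{tabular}
\medskip
\caption{Contributions of a curve $E\subset S_p$.}\label{tab:hodge}
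\end{table}

Define $q_E'$ in the same way as $q_E$, with $\delta$ replaced by $\frac14\alpha^2-\delta$. Let $\mathbb T$ be the rank $4$ local system with fibre $M^\perp\otimes\Q$, and let $R_p$ be the codimension of its local monodromy invariants at $p$.

If $\calY$ has singularities of type $A_n$, we let $h^{1,1}(\calY)$ denote its Picard number, and $h^{2,1}(\calY)$ the Hodge number of the resolution obtained by blowing up points.

\begin{theorem}\label{thm:hodge}
Suppose that $\calY$ is smooth or has only singularities of type $A_n$, as is the case if $\calX$ is Calabi-Yau. Then
\begin{align*}
h^{1,1}(\calY)&=\rank N-7+b_0(C)+\sum_{p}\Big(-1+\sum_{E\subset S_p}\rho_E\Big),\\
h^{2,1}(\calY)&=\rank N-23+\frac12\sum_pR_p+p_g(C)+\sum_Eq_E.
\end{align*}
If $\calX$ is Calabi-Yau, then also
\[h^{2,1}(\calY)=h^{2,1}(\calX)+p_g(C)+\sum_E(q_E-q_E').\]
\end{theorem}

\begin{proof}
There are no $(4,6)$-points on $S$, so each component of a fibre of $\calY\to\PP^1$ dominates a curve $E$. The second equation in \eqref{eq:alt} has discriminant a constant multiple of $\delta(\alpha^2-4\delta)^2$. Tate's algorithm gives the fibre types and splitting covers in Table \ref{tab:hodge}, and $\rho_E$ is the number of monodromy orbits of components.

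An orbit of length one in a singular fibre gives a rational surface, and an orbit of length two gives a surface ruled over $\tilde E$. An elliptic surface with section over $\PP^1$ has irregularity $1$ if it is birationally a product, and $0$ otherwise. So $q_E$ is the sum of the irregularities of smooth models of the divisors over $E$. The substitution $z=-2s-\alpha$ turns the first equation in \eqref{eq:alt} into the second, up to a constant, with $\delta$ replaced by $\frac14\alpha^2-\delta$. Hence $q_E'$ plays the same role for $\calX$.

The invariant part of $N$ has rank $\rank N-8$, and the exceptional curves of $Y\to X/\beta$ form $b_0(C)$ orbits. Thus $\Pic(Y)$ has rank $\rank N-8+b_0(C)$. Adding the class of a fibre, and all but one of the components of each fibre, gives $h^{1,1}$.

For $h^{2,1}$ we use the Leray spectral sequence, as in \cite[Section 3]{quartic} and \cite[Proposition 4.10]{DHNT}. Let $\psi\colon V\to\PP^1$ be a smooth projective threefold fibred by K3 surfaces. Let $\mathbb H$ be the local system $R^2\psi_*\Q$ on the locus of smooth fibres, and $j$ the inclusion of that locus. By \cite[Section 15]{Zu} there is an exact sequence
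\[0\longrightarrow H^1(\PP^1,j_*\mathbb H)\longrightarrow H^3(V,\Q)\longrightarrow\bigoplus_pH^3(V_p,\Q)\longrightarrow0.\]
Each $H^3(V_p,\Q)$ is therefore pure of weight $3$, so equals the third cohomology of a resolution of $V_p$. Its dimension is twice the sum of the irregularities of the components.

Take $V$ to be the resolution of $\calY$, whose exceptional divisors are rational. Then $\mathbb H$ is the direct sum of $\Q^{10}$, $\mathbb T$ and the permutation local system of $C\to\PP^1$. As $h^{3,0}=1$, we obtain
\[2h^{2,1}(\calY)+2=h^1(j_*\mathbb T)+2p_g(C)+2\sum_Eq_E.\]
Since $h^{2,0}=0$, the global invariants of $\mathbb T$ are algebraic, so have rank $\rank N-18$. The Euler-Poincar\'e formula then gives $h^1(j_*\mathbb T)=\sum_pR_p-2(22-\rank N)$, which proves the second formula. For $V=\calX$ we have $\mathbb H=\Q^{18}\oplus\mathbb T$, so $2h^{2,1}(\calX)+2=h^1(j_*\mathbb T)+2\sum_Eq_E'$. Subtracting gives the third.
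\end{proof}

In particular, this covers all of the threefolds $\calY_g$, including those for which $g$ has a single pole.

\begin{example}
Let $a,b,d$ be general of degrees $8,12,24$. Then $\calX$ and $\calY$ are smooth, $\rank N=18$ and $S=S_0$, with all $\rho_E=1$ and $q_E=q_E'=0$. The curve $C$ has two components. One is the double cover $w^2=d$, of genus $11$. The other is the triple cover $P(u)+2w=0$ of the first, which has $48$ simple branch points and so genus $55$. We have $R_p=1$ at the $48$ zeros of $\Delta_+\Delta_-$ and $R_p=2$ at the $24$ zeros of $d$. Hence $h^{2,1}(\calX)=43$, whilst
\[h^{1,1}(\calY)=13,\qquad h^{2,1}(\calY)=109.\]
\end{example}

\begin{example}
As a check, consider the quintic mirror, for which $\rank N=19$, $b_0(C)=3$, $p_g(C)=2$ and $\sum_pR_p=10$. Here $d$ has two zeros. The first has type $I_5$ and $m=15$. Over it $S$ has three curves, with $(\mu,i)=(0,15),(0,11),(0,7)$, giving $8+11+7=26$ components. At the second, $(a,b,d)$ vanish to orders $(3,5,9)$. Over it $S$ has five curves, with $(\mu,i)=(0,9),(1,5),(0,3),(1,2),(1,1)$, giving $5+7+2+4+2=20$ components. All $q_E$ vanish. We find $h^{1,1}(\calY)=59$ and $h^{2,1}(\calY)=3$, in agreement with \cite[Example 4.13]{DHNT}.
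\end{example}

\end{document}
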